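\documentclass[prd,aps,tightenlines,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{MSSM flat direction curvaton at large initial amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the fluctuations of a flat direction of the Minimal Supersymmetric Standard Model (MSSM) are transferred to its final oscillations when the field starts high in the nonrenormalizable potential. The large-amplitude limit is derived from the full nonlinear equation of motion, for every dimension $n$ of the lifting operator and every background equation of state $0\le w\le1$, with control of all derivatives with respect to the initial value. For $n<4/(1-w)$ the relative fluctuation is multiplied by a nonzero constant. For $n=4/(1-w)$ it changes sign and keeps its size. We obtain the final amplitude in this case in closed form, as well as the crossover to neighboring equations of state. For $n>4/(1-w)$ the curvature perturbation decreases as a small power of the initial amplitude and changes sign infinitely often, and $f_{NL}$, $g_{NL}$ and the damping factor obey a relation with no free constant. The classification persists with a negative Hubble-induced mass, if this is not too large in the critical case. For $n\ge4/(1-w)$ we also prove a bound on the energy density which holds for every initial amplitude. With a stiff background there is no such bound, and even $n=4$ can dominate the Universe.
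\end{abstract}

\maketitle

\section{Introduction}

The scalar potential of the Minimal Supersymmetric Standard Model (MSSM) has many flat directions. They are lifted by soft supersymmetry breaking and by superpotential operators of dimension $n=4,\dots,9$ \cite{DRT,GKM} (for a review of their cosmology, see \cite{EM}). A condensate which is light during inflation, and which later dominates the Universe and decays, can act as a curvaton \cite{curvaton}.

Enqvist, Jokinen, Kasuya and Mazumdar \cite{EJKM} examined this possibility for an inflaton that decays into a hidden fluid with equation of state $w$. They found that only $n=9$ can dominate hidden radiation, and that $n=4$ dominates for no $w$. Using slow-roll equations, they also estimated that the descent through the nonrenormalizable potential damps the fluctuations by $(m/H_*)^2$, where $m$ is the soft mass and $H_*$ the Hubble parameter during inflation. The field would then have to start where the mass term takes over.

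Parts of this dynamics are now better understood. In a pure power potential the field oscillates if $n<4/(1-w)$ and approaches a scaling solution if $n>4/(1-w)$, at a rate known from linear stability analysis \cite{LS,DLLR}. The oscillating case has been studied numerically \cite{sub,finger,TeV}, and analytically by joining a frozen stage to an adiabatic one \cite{Huang,KKT}, most recently by means of the abbreviated action \cite{AIPV}. At the critical value $n=4/(1-w)$ the massless equation is integrable \cite{LS,ENT,Scherrer}. Ema, Nakayama and Takimoto \cite{ENT} showed that a curvature perturbation survives in this case, and estimated its size and its non-Gaussianity.

With the mass term included, the equation of motion is the radial equation of the Brezis--Nirenberg problem. The zeros of its large solutions have been studied at the critical power \cite{ABP} and above it, where the solutions spiral towards a singular solution \cite{BN,MP,DF}. We borrow this phase plane picture. For a curvaton, however, one needs the amplitude at infinite time and its first three derivatives with respect to the initial value. These derivatives can be sensitive to the phase at which the mass term takes over \cite{sub,finger}, which a matching approximation leaves out.

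Here we derive the large-amplitude behavior in all three regimes without such an approximation. Let $A$ be the initial amplitude, in units of the value at which the two forces are equal. Let $B(A)$ be the initial amplitude that a free field would need to reach the same final density. We show that, as $A\to\infty$,
\begin{equation}
\label{main}
B\simeq\left\{
\begin{array}{ll}
K_+A^{q}\,, & q>0\,,\\[2pt]
C/A\,, & q=0\,,\\[2pt]
B_\infty\left[1+K_-A^{q}\cos(\beta\ln A+\vartheta)\right], & q<0\,,
\end{array}\right.
\end{equation}
where, without a Hubble-induced mass,
\begin{equation}
\label{qdef}
q=\frac{4-n(1-w)}{2(1+w)}\,.
\end{equation}
The powers of $A$ agree with what the massless solutions suggest. What we add is a proof that Eq.~(\ref{main}) holds with nonzero coefficients and may be differentiated any number of times, the value of $C$ with an error estimate, the crossover near $q=0$, and the extension to a Hubble-induced mass. These fix the limiting non-Gaussianity. They also show that the curvature perturbation oscillates as a function of $A$ for $q<0$, where such oscillations were expected to be absent \cite{sub,finger}.

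The paper is arranged as follows. Sect.~II sets up the problem. In Sect.~III we bound the energy density for arbitrary initial amplitude, and in Sect.~IV we derive Eq.~(\ref{main}). The consequences for the curvaton are worked out in Sect.~V, and Sect.~VI summarizes the results and their limitations.

\section{Flat direction after inflation}

We use the potential of \cite{EJKM},
\begin{equation}
V=\frac12\left(m^2+c_HH^2\right)\phi^2
+\frac{\lambda^2\phi^{2(n-1)}}{2^{n-1}M^{2(n-3)}}\,,
\end{equation}
with integer $n\ge4$. The constant $c_H\le0$ describes a Hubble-induced mass after inflation, and our main case is $c_H=0$. The motion is radial and homogeneous in each superhorizon patch. The flat direction is assumed to be subdominant until it oscillates harmonically, so that $3H=\gamma/t$ with $\gamma=2/(1+w)$ and constant $0\le w\le1$.

Let $\nu=1/(n-2)$ and $p=2n-3=1+2/\nu$. We put $x=mt$ and $\phi=\phi_0u$, where
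\begin{equation}
\label{phi0}
\phi_0=\sqrt2\left(\frac{mM^{n-3}}{\lambda\sqrt{n-1}}\right)^{\nu}.
\end{equation}
With $c=\gamma^2c_H/9$, the equation of motion is
\begin{equation}
\label{ueq}
u_{xx}+\frac{\gamma}{x}u_x+\left(1+\frac{c}{x^2}\right)u+u^p=0\,.
\end{equation}
In the Emden--Fowler variables $\chi=x^\nu u$ and $s=\ln x$ it reads
\begin{equation}
\label{chieq}
\chi''+2\kappa\chi'-L\chi+x^2\chi+\chi^p=0\,,
\end{equation}
where a prime denotes $d/ds$ and
\begin{equation}
\kappa=\frac{\gamma-1}{2}-\nu\,,\qquad L=\nu(\nu+2\kappa)-c\,.
\end{equation}
The friction $\kappa$ has the sign of $n(1-w)-4$ and does not depend on $c_H$. We shall often use
\begin{eqnarray}
E&=&\frac12\chi'^2-\frac12L\chi^2+\frac{\chi^{p+1}}{p+1}\,,\nonumber\\
E'&=&-2\kappa\chi'^2-x^2\chi\chi'\,.\label{energy}
\end{eqnarray}

A light field is frozen at the end of inflation. As in \cite{sub}, we therefore impose the initial condition at $t\to0$,
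\begin{equation}
\label{ic}
\chi\simeq Ax^\mu\,,\qquad \mu=\sqrt{\kappa^2+L}-\kappa\ge\nu\,.
\end{equation}
For $c_H=0$ we have $\mu=\nu$ and $A=\phi_*/\phi_0$, where $\phi_*$ is the value during inflation. For $c_H<0$, Eq.~(\ref{ic}) keeps the growing mode of the linear equation, whose coefficient $A$ is again proportional to $\phi_*$. In general we define $q=-\kappa/\mu$, which reduces to Eq.~(\ref{qdef}) for $c_H=0$. A finite starting time is considered in Sect.~IV~C.

At early times it is convenient to use
\begin{equation}
\sigma=s+\frac{\ln A}{\mu}\,,\qquad \epsilon=A^{-2/\mu}\,,\qquad x^2=\epsilon e^{2\sigma}.
\end{equation}
With $\chi=e^{\mu\sigma}\Psi$, the solution is defined by
\begin{equation}
\label{volterra}
\Psi=1-\int_{-\infty}^\sigma\! d\tilde\sigma\,G(\sigma-\tilde\sigma)
\left[\epsilon e^{2\tilde\sigma}\Psi+e^{(p-1)\mu\tilde\sigma}\Psi^p\right],
\end{equation}
where $G(y)=\int_0^ye^{-2(\mu+\kappa)\tilde y}d\tilde y\le y$. The iteration of this equation converges for sufficiently negative $\sigma$, and Eq.~(\ref{chieq}) continues the solution from there. For any fixed $\sigma_0$ it follows that
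\begin{equation}
\label{early}
\chi=\chi_0(\sigma)+O(x^2e^{\mu\sigma})\,,\qquad\sigma\le\sigma_0\,,
\end{equation}
and likewise for $\chi'$. Here $\chi_0$ is the massless solution, obtained for $\epsilon=0$. Replacing $A$ by $Ae^z$ at fixed $x$ amounts to replacing the first term of Eq.~(\ref{volterra}) by $e^z$. The data at $\sigma_0$ are analytic in $\epsilon$ and $z$ near zero.

At late times we use $W=x^{\gamma/2}u=x^{\kappa+1/2}\chi$, which obeys
\begin{equation}
\label{Weq}
W_{xx}+\left(1+\frac{g}{x^2}\right)W+x^{-\gamma/\nu}W^p=0\,,
\end{equation}
with $g=1/4-\kappa^2-L$. The quantity $W_x^2+W^2+2x^{-\gamma/\nu}W^{p+1}/(p+1)$ has logarithmic derivative at most $|g|/x^2$, so $W$ is bounded. For $Z=e^{ix}(W+iW_x)$ we have
\begin{equation}
Z_x=-ie^{ix}\left(gx^{-2}W+x^{-\gamma/\nu}W^p\right).
\end{equation}
Since $\gamma/\nu\ge2$, the coefficients of this equation and of its variational equations are integrable. Thus $Z$ has a limit $Z_\infty$, which is a smooth function $S$ of the data $(\chi,\chi')$ at any fixed $x>0$. The flow of Eq.~(\ref{Weq}) preserves area, so the Jacobian of $S$ is a nonzero constant. Moreover $|Z_x|/|Z|$ is integrable, so $S$ vanishes only for zero data.

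We define $B$ by
\begin{equation}
|Z_\infty|=b_0B\,,\qquad b_0=\sqrt{2/\pi}\;2^{\mu+\kappa}\,\Gamma(1+\mu+\kappa)\,.
\end{equation}
Without the nonlinear term $\chi\propto x^{-\kappa}J_{\mu+\kappa}(x)$, and $B=A$. The final energy density is
\begin{equation}
\label{rho}
\rho_\phi\simeq\tfrac12\,m^2\phi_0^2\,b_0^2B^2\,x^{-\gamma},
\end{equation}
and the relative fluctuation is multiplied by
\begin{equation}
T=D\ln B\,,\qquad D=A\frac{d}{dA}\,.
\end{equation}

To pass from $B$ to its derivatives we use an elementary fact. If a function of $\ln A$ tends to zero and all its derivatives are bounded, then all its derivatives tend to zero. Indeed, Taylor's formula gives $|DF|\le2\sup|F|/h+h\sup|D^2F|/2$ for any $h>0$, with the suprema taken over larger $A$, and one then iterates. It is therefore enough to show that our remainders vanish and have bounded derivatives.

\section{Largest attainable energy density}

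The domination criterion of \cite{EJKM} takes the final amplitude to be of order $\phi_0$. For $c_H=0$ and $q\le0$ this can be made into an inequality valid for every $A$.

Let $\chi_m^2=[(n-1)L]^\nu$, so that the potential part of $E$ vanishes at $\pm\chi_m$. By Eq.~(\ref{energy}), the function $\tilde E=E+x^2(\chi^2-\chi_m^2)/2$ satisfies
\begin{equation}
\tilde E'=-2\kappa\chi'^2+x^2(\chi^2-\chi_m^2)\,.
\end{equation}
It starts from zero, and since $\kappa\ge0$ it decreases strictly while $|\chi|<\chi_m$. At $|\chi|=\chi_m$ it would equal $\chi'^2/2\ge0$. That value is therefore never reached, and $\tilde E<0$ at all times. At $x=1$ this means
\begin{equation}
I\equiv\chi'^2+(1-L)\chi^2+\frac{2\chi^{p+1}}{p+1}<\chi_m^2\,.
\end{equation}

For $c_H=0$ we have $g=\gamma(2-\gamma)/4\ge0$, and hence also $L\le1/4$. The quantity
\begin{equation}
W_x^2+\left(1+\frac g{x^2}\right)W^2+\frac{2x^{-\gamma/\nu}W^{p+1}}{p+1}
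\end{equation}
then decreases to its limit $b_0^2B^2$. At $x=1$ it equals $I+(\kappa+1/2)(\chi^2+2\chi\chi')$. Since $\chi^2+2\chi\chi'\le2\chi'^2+3\chi^2/2\le2I$, we obtain
\begin{equation}
\label{bound}
b_0^2B^2<2(1+\kappa)\left[(n-1)L\right]^\nu\quad\mbox{for all }A\,.
\end{equation}

Following \cite{EJKM}, let the condensate decay at $H=f^2m$, with $f\gtrsim10^{-6}$ a Yukawa or gauge coupling. We ask that Eq.~(\ref{rho}) exceed the hidden density $3H^2M_p^2$ by then. For hidden radiation $b_0^2\simeq0.740$, and the condition is
\begin{equation}
\label{dom}
f<\frac{\sqrt2}{3}\,b_0^2\left(\frac{B\phi_0}{M_p}\right)^2\simeq0.35\left(\frac{B\phi_0}{M_p}\right)^2.
\end{equation}
For $n\ge6$ and $M=M_p$, Eq.~(\ref{bound}) shows that this requires
\begin{equation}
f<\frac{4\sqrt2}{3}(1+\kappa)\left(\frac{\sqrt L\,m}{\lambda M_p}\right)^{2\nu}.
\end{equation}
With $m=1$~TeV and $\lambda=1$, the right-hand side is $2\times10^{-8}$, $8\times10^{-7}$ and $6\times10^{-5}$ for $n=6$, 7 and 9. Thus no choice of initial amplitude lets $n=6$ dominate for these parameters, and $n=7$ is at best marginal. For $q>0$ we shall see that $B$ is unbounded.

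\section{Transfer of perturbations}

We now take $A\to\infty$, allowing $c_H\le0$. In this section $\lesssim$ denotes an inequality up to a constant independent of $A$ and of time.

\subsection{Above the critical dimension}

Let $\kappa>0$, so that $L>0$. Along the massless solution $E$ decreases from zero. Hence $\chi_0$ is bounded and never vanishes, and by LaSalle's invariance principle it tends to the fixed point $\chi_c=L^{1/(p-1)}$. This is the scaling solution of \cite{LS,DLLR}. The matrix ${\cal M}$ of the linearized flow has eigenvalues $-\kappa\pm i\Omega$, where
\begin{equation}
\Omega^2=(p-1)L-\kappa^2\ge2\nu+4\kappa-\kappa^2>0\,,
\end{equation}
since $\kappa<1/2$. In particular $\|e^{{\cal M}\sigma}\|\lesssim e^{-\kappa\sigma}$ for both signs of $\sigma$.

The massive equation has a solution $\chi_\infty=\chi_c+O(x^2)$, independent of $A$, which is the singular solution of \cite{MP} when $c_H=0$. It is constructed by iteration from $s=-\infty$ as in Eq.~(\ref{volterra}), with the kernel $e^{-\kappa y}\sin(\Omega y)/\Omega$. Put $\xi=(\chi-\chi_\infty,\chi'-\chi_\infty')$. For $x\le1$ and $|\xi|\le1$,
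\begin{equation}
\label{xieq}
\xi'={\cal M}\xi+{\cal M}_1(s)\xi+O(|\xi|^2)\,,
\end{equation}
where ${\cal M}_1=O(x^2)$ does not depend on $A$. Therefore $Y=e^{-{\cal M}\sigma}\xi$ satisfies
\begin{equation}
\label{Yeq}
|Y'|\le C_1\left(x^2+e^{-\kappa\sigma}|Y|\right)|Y|
\end{equation}
with some constant $C_1$.

By Eq.~(\ref{early}) we can make $\xi(\sigma_0)$ as small as we wish for all large $A$, by fixing a large $\sigma_0$. We arrange in particular that $e^{-\kappa\sigma_0}|Y(\sigma_0)|<\kappa e^{-C_1}/2$. As long as $|Y|\le e^{C_1}|Y(\sigma_0)|$ and $x\le1$, the integral of the bracket in Eq.~(\ref{Yeq}) is then less than one. Hence $|Y|$ stays within a factor $e^{\pm C_1}$ of $|Y(\sigma_0)|$ up to $x=1$. The same estimate for the massless solution shows that $e^{-{\cal M}\sigma}(\chi_0-\chi_c,\chi_0')$ converges to a vector $Y_*\ne0$.

Now let $\sigma_1$ tend to infinity with $A$, so slowly that $x(\sigma_1)\to0$ and $Y(\sigma_1)\to Y_*$. After $\sigma_1$ the quadratic term changes $Y$ only by $O(e^{-\kappa\sigma_1})$. The remaining linear equation for $e^{-{\cal M}s}\xi$ is independent of $A$ and has coefficients $O(e^{2s})$. It thus has an invertible propagator $U$ from $s=-\infty$ to $s=0$, and
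\begin{equation}
\label{spiral}
\xi\big|_{x=1}=U\,e^{{\cal M}(\ln A)/\mu}\,Y_*+o(A^q)\,.
\end{equation}

The data of $\chi_\infty$ at $x=1$ are nonzero, so they give a final amplitude $B_\infty>0$. The gradient of $\ln|S|$ does not vanish there, because the Jacobian of $S$ does not. Since ${\cal M}$ has no real eigenvector, no nonzero covector annihilates the spiral in Eq.~(\ref{spiral}). We conclude that
\begin{equation}
\label{super}
\ln\frac{B}{B_\infty}=A^q\left[K_-\cos(\beta\ln A+\vartheta)+o(1)\right],
\end{equation}
with $K_->0$ and $\beta=\Omega/\mu$. For $c_H=0$,
\begin{equation}
\label{beta}
\beta^2=2(n-2)(1-2q)-q^2\,.
\end{equation}

The upper bound on $Y$ also holds for complex data. Under $A\to Ae^z$ the vector $\xi|_{x=1}$ is therefore analytic and $O(A^q)$ in a fixed disk around $z=0$. By Cauchy's estimate and the smoothness of $S$, every derivative $D^k\ln(B/B_\infty)$ is $O(A^q)$. The remainder $o(1)$ in Eq.~(\ref{super}) thus has bounded derivatives, and they all tend to zero.

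The damping factor of \cite{EJKM} corresponds to $A^{-2(n-2)}$, which is $A^{-14}$ for $n=9$. In hidden radiation the envelope of $T$ is in fact $A^{-3/4}$. The slow-roll equation fails because the fluctuation is underdamped on the scaling solution, so that its second derivative cannot be dropped.

\subsection{At the critical dimension}

Let $\kappa=0$, so that $L=\mu^2$. This covers $n=6$ in radiation and $n=4$ in matter. We assume $\mu<1$, which holds for $c_H=0$ and means $c_H>-15/4$ and $c_H>-27/16$ in these two cases. The massless solution is the orbit with $E=0$,
\begin{equation}
\label{bubble}
\chi_0=e^{\mu\sigma}\left[1+\frac{e^{2\mu\sigma/\nu}}{4(n-1)\mu^2}\right]^{-\nu}.
\end{equation}
It falls off as $Re^{-\mu\sigma}$, with $R=[4(n-1)\mu^2]^\nu$. Since it runs into a saddle point, we have to check that the mass term does not excite the growing mode too strongly.

Put $h=\chi-\chi_0$, and suppose that
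\begin{equation}
\label{hyp}
\left(|h|+|h'|\right)_{\sigma=0}+|\kappa|+|L-\mu^2|\le\delta\lesssim A^{-2}.
\end{equation}
At present $\delta=O(\epsilon)$ by Eq.~(\ref{early}); the general form is needed in the next subsection. As long as $|h|+|h'|\le e^{-\mu\sigma}$ on $\sigma\ge0$, we have
\begin{equation}
|h''-\mu^2h|\lesssim e^{-(p-1)\mu\sigma}|h|+(x^2+\delta)e^{-\mu\sigma}.
\end{equation}
Variation of constants gives, for $k=e^{-\mu\sigma}(|h|+|h'|)$,
\begin{equation}
k\lesssim\delta+\int_0^\sigma\! d\tilde\sigma\left[e^{-(p-1)\mu\tilde\sigma}k+(x^2+\delta)e^{-2\mu\tilde\sigma}\right].
\end{equation}
Because $\mu<1$, the integral of $x^2e^{-2\mu\tilde\sigma}$ is dominated by its upper end. Gronwall's inequality then yields
\begin{equation}
\label{hest}
|h|+|h'|\lesssim\left(\delta A^2x^{2\mu}+x^2\right)e^{-\mu\sigma}.
\end{equation}
This improves the assumed bound for $x\le x_1$, with $x_1$ small and independent of $A$, so it holds on that whole interval. For $\delta=O(\epsilon)$ the bracket is $O(x^2)$. Together with Eq.~(\ref{early}),
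\begin{equation}
\label{uniform}
\chi=\chi_0(\sigma)\left[1+O(x^2)\right],\qquad 0<x\le x_1\,.
\end{equation}

The linear massive equation has the solutions
\begin{equation}
\psi_\pm=2^{\pm\mu}\Gamma(1\pm\mu)J_{\pm\mu}(x)=x^{\pm\mu}\left[1+O(x^2)\right],
\end{equation}
with Wronskian $2\mu$. Writing $(\chi,\chi')=\sum_\pm a_\pm(\psi_\pm,\psi_\pm')$, we find
\begin{eqnarray}
a_+&=&A-\frac1{2\mu}\int_{-\infty}^s\psi_-\chi^p\,ds\,,\nonumber\\
a_-&=&\frac1{2\mu}\int_{-\infty}^s\psi_+\chi^p\,ds\,.
\end{eqnarray}
For the massless solution the same identities say that the integrals of $e^{-\mu\sigma}\chi_0^p$ and $e^{\mu\sigma}\chi_0^p$ over the real line are $2\mu$ and $2\mu R$. We subtract them and use Eq.~(\ref{uniform}). At $x=x_1$ this gives
\begin{eqnarray}
|a_+|/A&\lesssim&\int e^{-\mu\sigma}\chi_0^p\min(1,x^2)\,d\sigma\lesssim\epsilon\,,\nonumber\\
|Aa_--R|&\lesssim&\int e^{\mu\sigma}\chi_0^p\min(1,x^2)\,d\sigma\lesssim\epsilon\ln A\,,\quad
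\end{eqnarray}
where we used $(p-1)\mu\ge2$. After $x_1$ the solution is $O(1/A)$, and the nonlinear term has a relative effect $O(A^{1-p})=O(\epsilon)$. The amplitude of $\psi_-$ at infinity now gives
\begin{eqnarray}
B&=&\frac CA\left[1+O\!\left(A^{2-2/\mu}\right)\right],\label{crit}\\
C&=&\frac{\left[4(n-1)\mu^2\right]^\nu}{4^\mu}\,\frac{\Gamma(1-\mu)}{\Gamma(1+\mu)}\,.
\end{eqnarray}
For $c_H=0$ and $n=4$ in matter, $C=\sqrt3$ and the relative error is $O(A^{-2})$. For $n=6$ in radiation,
\begin{equation}
C=\left(\frac5{16}\right)^{1/4}\frac{\Gamma(3/4)}{\Gamma(5/4)}\simeq1.011\,,
\end{equation}
and the relative error is only $O(A^{-6})$.

The estimate (\ref{hest}) also holds under $A\to Ae^z$ for small complex $z$, if we compare with $\chi_0(\sigma+z/\mu)$, which is regular by Eq.~(\ref{bubble}). By Cauchy's estimate, all $D$ derivatives of the data at $x_1$ are $O(1/A)$. The same is then true of $Z_\infty$, while $|Z_\infty|\gtrsim1/A$. Hence $\ln(AB/C)$ has bounded derivatives, so that $T\to-1$ and $D^kT\to0$ for $k\ge1$.

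The power $1/A$ is what one would guess by cutting off the massless solution of \cite{ENT,Scherrer} at $H\sim m$. We see that it is independent of $c_H$ in the stated range. Since $T\to1$ for $A\to0$, there is also an amplitude at which the linear perturbation vanishes.

\subsection{Near the critical dimension}

A small change of $w$, or a start at finite time, moves the orbit off $E=0$. To find the effect we take $c_H=0$, so that $\mu=\nu$, and let $\kappa=O(A^{-2})$. We start at $x_i$ with $u=A$ and the slow-roll velocity $u_x=-x_i(A+A^p)/\gamma$, and assume that $\chi_i=Ax_i^\nu$ obeys $\chi_i^{p+1}=O(A^{-2})$. The initial energy is
\begin{equation}
E_i=-\frac{\nu\,\chi_i^{p+1}}{2(1+\nu)(1+2\nu)}+o(A^{-2})\,.
\end{equation}

Since $\chi_i\to0$, the integral equation started at $x_i$ shows that $\chi$ and $\chi'$ are $O(e^{\nu\sigma})$ for $\sigma\le0$, and that they converge to the solution (\ref{bubble}). Equation (\ref{energy}) gives $E=O(A^{-2})$ at $\sigma=0$. The gradient of $E$ does not vanish there, so the data lie within $O(A^{-2})$ of the orbit $E=0$. After a shift of $\sigma$ by $o(1)$, which changes $A$ by a factor $1+o(1)$, the hypothesis (\ref{hyp}) holds.

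By Eq.~(\ref{hest}), $A\chi$ converges along subsequences to a solution $R\psi_-+\alpha\psi_+$ of the linear equation on $0<x\le x_1$. We determine $\alpha$ by computing $A^2E$ at a fixed small $x$ in two ways. The limiting solution gives $-2\nu^2R\alpha+O(x^{2-2\nu})$. Integration of Eq.~(\ref{energy}) gives
\begin{equation}
A^2\left[E_i-2\kappa\int_{-\infty}^\infty\chi_0'^2\,d\sigma\right]+O(x^{2-2\nu})+o(1)\,.
\end{equation}
Up to a translation $\chi_0=2^{-\nu}\sqrt R\,\cosh^{-\nu}\sigma$, so the integral is $\nu R\,\Gamma(1+\nu)^2/\Gamma(2+2\nu)$. Letting $x\to0$, we find that $\alpha$ is the limit of $A^2d$, where
\begin{equation}
\label{ddef}
d=-q\,\frac{\Gamma(1+\nu)^2}{\Gamma(2+2\nu)}
+\frac{\chi_i^{p+1}}{4\nu(1+\nu)(1+2\nu)R}\,.
\end{equation}
At large $x$ the phases of $J_\nu$ and $J_{-\nu}$ differ by $\pi\nu$. Therefore, up to a factor $1+o(1)$,
\begin{equation}
\label{cross}
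B^2=\frac{C^2}{A^2}+2Cd\cos\pi\nu+d^2A^2\,.
\end{equation}

The law $B\simeq C/A$ thus requires $|d|A^2\ll1$. For $n=6$,
\begin{equation}
d\simeq1.39\left(\tfrac13-w\right)+0.50\left(\frac{V_{\phi\phi}}{36H^2}\right)_i^{5/4}.
\end{equation}
As a check, the first term of Eq.~(\ref{ddef}) can be applied to the massless equation with $\gamma=2$ and $p$ slightly below 5, for which $q\simeq(5-p)/4$. It puts the first zero of the Lane--Emden function at $R/|d|=32\sqrt3/[\pi(5-p)]$, which is the known limit \cite{Buchdahl}.

\subsection{Below the critical dimension}

Let $\kappa<0$. Along the massless solution $E$ now increases from zero. If it stayed bounded, the orbit would approach a fixed point, but all fixed points have $E\le0$. Hence $E\to\infty$, and the motion becomes adiabatic. The comoving action is then the natural variable, as in \cite{AIPV}. The difficulty is that the final phase varies more and more rapidly with $A$, so that a small phase-dependent correction to the action might have large derivatives. We exclude this by averaging to high order \cite{SVM}.

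Let $J$, $\theta$ and $\omega(J)$ be the action, angle and frequency in the potential $u^2/2+u^{p+1}/(p+1)$. With $\ell=\ln J$ and $\eta=1/(x\omega)$, Eq.~(\ref{ueq}) becomes
\begin{eqnarray}
\ell'&=&-\gamma\,\frac{u_x^2}{\omega J}-c\,\eta\,\frac{uu_x}{J}\,,\nonumber\\
\theta'&=&\frac1\eta+\left(\gamma u_x+c\,\eta\,\omega u\right)\frac{\partial_\ell u}{J}\,.\label{aa}
\end{eqnarray}
We call a function of $(\ell,\theta,\eta)$ regular if it and all its derivatives are bounded for all real $\ell$, all $\theta$ and small $\eta$. For $J\to0$, rescaling shows that $u/J^{1/2}$ and $\omega$ are smooth in $\theta$ and $J$. For $J\to\infty$, $u/J^{1/n}$ and $\omega/J^{1/(n\nu)}$ are smooth in $\theta$ and $J^{-2/(n\nu)}$. Using $u_x=\omega\partial_\theta u$, we see that $\ell'$, $\theta'-1/\eta$, $\partial_\ell\ln\omega$ and $\eta'/\eta$ are regular. Also, $\omega$ is bounded above and below by multiples of $1+J^{1/(n\nu)}$.

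For each $N\ge1$ there are regular functions $h_j(\ell,\theta)$ such that $\ell_N=\ell+\sum_{j=1}^N\eta^jh_j$ obeys
\begin{equation}
\label{normal}
\ell_N'=-\gamma+\sum_{j=1}^{N-1}\eta_N^j\,e_j(\ell_N)+\eta^NP_N\,.
\end{equation}
Here $e_j$ and $P_N$ are regular, and $\eta_N$ is $1/(x\omega)$ evaluated at $\ell_N$. For $N=1$ we solve $\partial_\theta h_1=\gamma(u_x^2/\omega J-1)$, which is possible because the angular mean of $u_x^2$ is $\omega J$. For the next order, let $e_N$ be the angular mean of $P_N|_{\eta=0}$, and solve $\partial_\theta h_{N+1}=e_N-P_N|_{\eta=0}$. The derivative of $\eta^{N+1}h_{N+1}$ is $\eta^N\partial_\theta h_{N+1}$ plus $\eta^{N+1}$ times a regular function. Changing the arguments of the averaged terms to $\ell_{N+1}$ costs a remainder of the same kind. This proves Eq.~(\ref{normal}) by induction.

Define
\begin{equation}
y=\ln\frac{x^\gamma J}{A^{2q}}\,,\qquad y_N=y+\ell_N-\ell\,.
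\end{equation}
At late times $y$ tends to $y_\infty=\ln(b_0^2B^2/2A^{2q})$. Since $\gamma-n\nu=2\kappa$, we have $e^{y-2\kappa\sigma}=x^{n\nu}J\equiv{\cal J}$. This is the action in the potential $x^2\chi^2/2+\chi^{p+1}/(p+1)$, at position $\chi$ and momentum $\chi'-\nu\chi$. At a fixed $\sigma_0$, therefore, $y$ and $\theta$ are smooth functions of $\epsilon$ near zero. Along the massless solution ${\cal J}\to\infty$, so $\eta_0={\cal J}(\sigma_0)^{-1/(n\nu)}$ is as small as we wish if $\sigma_0$, and then $A$, are large.

As long as $|y-y(\sigma_0)|\le1$, the lower bound on $\omega$ gives
\begin{equation}
\label{etaest}
\eta\lesssim\eta_0\,e^{-b(\sigma-\sigma_0)},\qquad b=\frac{2|\kappa|}{n\nu}\,.
\end{equation}
Both $y_1'$ and $y_1-y$ are $O(\eta)$. Hence $|y-y(\sigma_0)|\lesssim\eta_0$ at all later times, with a constant independent of $\sigma_0$. Taking first $A\to\infty$ and then $\sigma_0\to\infty$, we see that $y_\infty$ converges to a finite limit, equal to that of the massless solution. Thus
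\begin{equation}
\label{subcrit}
\ln B=q\ln A+\ln K_++o(1)\,,\qquad K_+>0\,.
\end{equation}

To bound the derivatives we fix $\sigma_0$ and let $D$ act at fixed $\sigma$. Since $\partial\ell_1/\partial\ell=1+O(\eta)$, we may use $(y_1,\theta)$ as variables. Then $y_1'/\eta_1$ and $\theta'-1/\eta_1$ have bounded derivatives with respect to $y_1$, $\theta$ and $\ln A$, and $\eta_1$ does not depend on $\theta$. It follows that the pair $(\eta_1^{-1}D^ky_1,D^k\theta)$ obeys a linear system with bounded coefficients. Its source is a polynomial, with bounded coefficients, in the lower derivatives and in $1/\eta_1\lesssim e^\sigma$. By induction on $k$,
\begin{equation}
|D^ky_1|+|D^k\theta|\lesssim e^{r_k\sigma}
\end{equation}
for some constants $r_k$, which do not involve $N$.

For given $k$ we can now use Eq.~(\ref{etaest}) to choose $N$ so large that $D^j(\eta^NP_N)=O(e^{-\sigma})$ for all $j\le k$. The other terms of Eq.~(\ref{normal}) do not contain $\theta$. Once the lower derivatives of $y_N$ are known to be bounded, we therefore have
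\begin{equation}
\left|(D^jy_N)'\right|\lesssim e^{-b\sigma}\left(1+|D^jy_N|\right)+e^{-\sigma}.
\end{equation}
By Gronwall's inequality and induction on $j$, $D^jy_N$ is bounded and converges as $\sigma\to\infty$, uniformly in $A$. Its limit is $D^jy_\infty$. The remainder in Eq.~(\ref{subcrit}) thus has bounded derivatives, so that $T\to q$ and $D^kT\to0$ for $k\ge1$. Oscillations with $A$, such as those found numerically in \cite{sub,finger}, must die out at large amplitude in every order of perturbation theory.

\section{Consequences for the curvaton}

\subsection{Non-Gaussianity}

We assume that $\delta\phi_*$ is Gaussian, that the field hardly moves during inflation, and that the hidden fluid is unperturbed. If the flat direction dominates before it decays, the $\delta N$ formula \cite{LR,SVW} gives $\zeta=\frac23\,\delta\ln B$. Expanding in $\delta A$, we obtain
\begin{equation}
f_{NL}=\frac54\frac{(D-1)T}{T^2}\,,\quad
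g_{NL}=\frac{25}{24}\frac{(D-1)(D-2)T}{T^3}\,.
\end{equation}
By Sect.~IV, the large-amplitude limits are
\begin{eqnarray}
q>0:&&f_{NL}\to-\frac5{4q}\,,\quad g_{NL}\to\frac{25}{12q^2}\,,\\
q=0:&&f_{NL}\to+\frac54\,,\quad\ \, g_{NL}\to\frac{25}{12}\,.
\end{eqnarray}
In hidden radiation $f_{NL}$ thus tends to $-5/2$, $-5$ and $+5/4$ for $n=4$, 5 and 6, compared with $-5/4$ for a free curvaton. The transfer factors are collected in Table~\ref{tab}.

\begin{table}
\caption{\label{tab}Large-amplitude behavior of $T$ for $c_H=0$. A single number is the limit of $T$. A pair $(q,\beta)$ means that $T$ oscillates in $\ln A$ with frequency $\beta$ and envelope $\propto A^q$.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$n$ & $w=0$ & $w=1/3$ & $w=1$\\
\hline
4 & $-1$ & $1/2$ & 1\\
5 & $(-1/2,\sqrt{47}/2)$ & $1/4$ & 1\\
6 & $(-1,\sqrt{23})$ & $-1$ & 1\\
7 & $(-3/2,\sqrt{151}/2)$ & $(-1/4,\sqrt{239}/4)$ & 1\\
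9 & $(-5/2,\sqrt{311}/2)$ & $(-3/4,\sqrt{551}/4)$ & 1
\end{tabular}
\end{ruledtabular}
\end{table}

For $q<0$, Eq.~(\ref{super}) shows that $T$ changes sign infinitely often. The ratio of successive zeros in $A$ tends to $e^{\pi/\beta}$, which is $1.71$ for $n=9$ in radiation. Moreover, $[(D-q)^2+\beta^2]T=o(A^q)$. This operator equals $(D-1)(D-2)+(3-2q)(D-1)+\Lambda$, with $\Lambda=(1-q)^2+\beta^2$. Dividing by $T$, we find
\begin{equation}
\label{consistency}
\frac{24}{25}\,g_{NL}T^2+\frac45(3-2q)f_{NL}T+\Lambda\to0\,,
\end{equation}
provided $|T|/A^q$ stays away from zero. The constants $B_\infty$, $K_-$ and $\vartheta$ have dropped out. For $c_H=0$, Eq.~(\ref{beta}) gives $\Lambda=(2n-3)(1-2q)$. Since $T$ is real, it also follows that
\begin{equation}
g_{NL}\le\left[\frac{(3-2q)^2}{6\Lambda}+o(1)\right]f_{NL}^2\,.
\end{equation}
For $n=9$ in radiation $\Lambda=75/2$, and the coefficient is $9/100$. Where $f_{NL}$ vanishes, $g_{NL}\simeq-39/T^2$. A damped flat direction can therefore have a small bispectrum, but only together with a large negative trispectrum.

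\subsection{Hidden radiation}

From now on $c_H=0$. The scalar spectrum is ${\cal P}_\zeta=(TH_*/3\pi\phi_*)^2$, so the tensor-to-scalar ratio is
\begin{equation}
r=\frac{18\phi_*^2}{T^2M_p^2}
=18\left(\frac{B\phi_0}{M_p}\right)^2\left(\frac{dB}{dA}\right)^{-2}.
\end{equation}
The domination condition (\ref{dom}) eliminates $m$, $\lambda$ and $M$, and leaves $r\gtrsim52f\,(dB/dA)^{-2}$. The limit $r<0.036$ \cite{BK} then requires $|dB/dA|\gtrsim38\sqrt f$.

For $n=6$, Eq.~(\ref{crit}) turns this into
\begin{equation}
r\gtrsim50fA^4\,,\qquad A\lesssim5\left(\frac{10^{-6}}{f}\right)^{1/4}.
\end{equation}
Domination itself needs a heavy field or a small coupling, for instance $m/\lambda\gtrsim10^9$~GeV for $A=3$, $f=10^{-6}$ and $M=M_p$.

For $n=9$ with $m=1$~TeV, $\lambda=1$ and $M=M_p$, we have $\phi_0\simeq7.7\times10^{-3}M_p$, and the tensor limit reads $A<5.8\,|T|$. The preference of \cite{EJKM} for $\phi_*\sim10^{-2}M_p$ thus survives, although the damping is weak. It is now enforced by the limit on $H_*$.

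\subsection{Stiff hidden fluid}

For $w=1$ every direction has $q=1$. The fluctuations are undamped, and $B\phi_0\simeq K_+\phi_*$ does not saturate. With $b_0^2=2/\pi$, the domination condition becomes
\begin{equation}
\label{stiff}
f<\frac{K_+}{\sqrt\pi}\,\frac{\phi_*}{M_p}\,,
\end{equation}
in place of $f<(m/\lambda M_p)^{1/(n-2)}$ \cite{EJKM}.

For $n=4$ we can bound $K_+$ from below. The massless solution is $u=Av(\tau)$, where $\tau=A^2x$, $(\tau v_\tau)_\tau=-\tau v^5$ and $v(0)=1$. Its energy decreases, so $|v|\le1$, and two integrations give $v(1)\ge3/4$. In terms of $X=\tau^{1/4}v$ and $\varrho=2\sqrt\tau$,
\begin{equation}
X_{\varrho\varrho}+\frac{X}{4\varrho^2}+X^5=0\,.
\end{equation}
The function $Q=3X_\varrho^2+X^6+3X^2/(4\varrho^2)$ obeys $Q_\varrho=-3X^2/(2\varrho^3)$. As $X^2\le Q^{1/3}$, this implies $(Q^{2/3})_\varrho\ge-\varrho^{-3}$. Integrating from $\varrho=2$, we get
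\begin{equation}
Q_\infty^{2/3}\ge\left[\left(\tfrac34\right)^6+\tfrac3{16}\left(\tfrac34\right)^2\right]^{2/3}-\tfrac18>0.306\,.
\end{equation}
The limiting amplitude of $X$ is $Q_\infty^{1/6}$, and the limiting comoving action is $K_+^2/\pi$. Hence
\begin{equation}
K_+^2=\frac{2}{\sqrt3}\,Q_\infty^{2/3}\int_0^1\sqrt{1-z^6}\,dz\,.
\end{equation}
The integral exceeds $6/7$, so $K_+>0.55$.

Take, for example, $m=1$~TeV, $\lambda=1$, $M=M_p$ and $\phi_*=10^{-5}M_p$, so that $A\simeq460$. The normalization ${\cal P}_\zeta=2.1\times10^{-9}$ gives $H_*\simeq10^{10}$~GeV, and the field is light, with $V_{\phi\phi}/H_*^2\simeq2\times10^{-3}$. Equation (\ref{stiff}) is satisfied for $f<3\times10^{-6}$. Within the model and the decay criterion of \cite{EJKM}, the $n=4$ directions are therefore not excluded.

\section{Conclusion}

We have found the large-amplitude transfer of flat direction fluctuations for all $n\ge4$ and $0\le w\le1$. It is governed by the sign of $4-n(1-w)$. Below the critical dimension the transfer factor tends to a constant, and the non-Gaussianity has a definite limit. At the critical dimension the final amplitude is given by Eq.~(\ref{crit}), and close to it by Eq.~(\ref{cross}). Above it the transfer factor is a weakly damped oscillation in $\ln A$, which ties the bispectrum to the trispectrum through Eq.~(\ref{consistency}). The damping $(m/H_*)^2$ occurs in none of these cases. The domination criterion of \cite{EJKM} is a necessary condition, for every initial amplitude, when $n\ge4/(1-w)$. It can be evaded below the critical dimension.

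Some limitations remain. We have shown that $K_\pm$ and $B_\infty$ are nonzero, but we have not evaluated them in closed form. For $n=9$ in radiation the tensor limit allows only moderate $A$, where Eqs.~(\ref{super}) and (\ref{consistency}) may have sizable corrections. All results refer to a locally homogeneous condensate and a constant $w$. For $q>0$ the field oscillates many times in the anharmonic potential, and self-resonance \cite{LA} could affect the $n=4$ example. A complete model must also address $Q$-ball formation \cite{EJKM}, the spectral index and the origin of the baryons.

\end{document}
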